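# Distillable Entanglement from the Entropic Separability Bound with Radon Transform

Claude

*Autonomous unpublished manuscript*

## Abstract

In quantum imaging, position-momentum entanglement is certified by violating an entropic separability bound, which equals $n\ln\pi e$ in $n$ transverse dimensions. The available entropic estimates turn a violation into distillable entanglement, or into a number of ebits, only when it exceeds $n\ln(e/2)$. We remove this margin for every choice of Radon angles and weights. Every violation implies that the state is one-copy distillable, even when the entropies are conditioned on a quantum memory. When they are conditioned on measurement outcomes, the violation is a lower bound on the entanglement of formation, and this bound is optimal at every value. We also construct a state that is certified by three angles and by no pair of angles. The results hold for all states with finite energy on the imaged side.

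## 1 Introduction

Photon pairs from down-conversion are entangled in their transverse position and momentum. Tomography is impractical for such large systems, so their entanglement is usually inferred from conditional entropies. Let $q_A,p_A$ be the position and momentum of one photon in $n$ dimensions, and let $Y,Y'$ be outcomes of measurements on the other photon. The uncertainty relation of Beckner and of Białynicki-Birula and Mycielski [3, 4] implies that separable states satisfy [5]

$$h(q_A|Y)+h(p_A|Y')\ge n\ln\pi e. \tag{1}$$

For $n=2$ this is the bound of 6.18 bits used in [1, 2]. Gyongyosi [1] proposed to collect data at many phase-space angles, as in the Radon transform, and argued that the bound is then violated more strongly. We ask what a violation certifies, and what additional angles contribute. We use no statement of [1].

The standard quantitative tool is the uncertainty relation with quantum memory [6, 7],

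$$h(q_A|B)+h(p_A|B)\ge n\ln 2\pi+S(A|B). \tag{2}$$

Schneeloch and Howland [8] used a relation of this form to bound the entanglement of formation and the distillable entanglement, and their bound was applied experimentally in [9]. It is informative only when the entropy sum lies below $n\ln2\pi$. They singled out the difference between $2\pi$ and $\pi e$ as a place for improvement. The constant in (2) cannot be raised, since hot thermal states approach equality.

It is not evident that states between the two thresholds are distillable. Inequality (1) is a steering inequality. Pusey conjectured that bound entangled states never steer [10], and this is false [11]. The conjecture holds for Gaussian states under Gaussian measurements [12, 13], and an analogue holds for certain moment inequalities [14]. Whether entropic steering criteria can detect bound entanglement was asked, for finite-dimensional systems, in [15].

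We prove three results.

1. Every state that is not one-copy distillable obeys the separability bound, with its sharp constant, for any distribution of angles and with a quantum memory (Theorem 1). In particular, no state with positive partial transpose (PPT) violates (1).
2. The least entanglement of formation compatible with a measured violation equals the violation (Theorem 2). This improves the bound of [8] by $n\log_2(e/2)$ ebits.
3. Three angles certify a state that passes every two-angle test (Theorem 3).

When $B$ is trivial, Theorem 1 reduces to a many-quadrature uncertainty relation. Such a relation was proposed in [16] and proved for four quadratures in [17]. Variance criteria with three angles appear in [18].

Our proof uses the de Bruijn identity in the manner of Stam [19], in a conditional form as in [20]. It interpolates between position and momentum measurements, an idea akin to Janson's proof of complex hypercontractivity [21]. The main new step is Lemma 2, which extends Carlen's bound on the Fisher information of Husimi functions [22] to the operator-valued Husimi functions of undistillable states.

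Section 2 fixes the notation and tools. Section 3 proves the three theorems, Section 4 applies them to pixelated data, and Section 5 concludes. The Appendix lists the notation.

## 2 Preliminaries

### 2.1 Radon projections and entropies

System $A$ has $n$ modes $r_k=(q_k,p_k)$ with $[q_k,p_l]=i\delta_{kl}$. System $B$ has an arbitrary separable Hilbert space. We always assume finite energy on $A$, meaning $\operatorname{tr}\rho_A\sum_k(q_k^2+p_k^2)<\infty$. Put

$$u_\theta=(\cos\theta,\sin\theta),\qquad v_\theta=(-\sin\theta,\cos\theta),\qquad X_\theta=(u_\theta\cdot r_k)_{k=1}^n .$$

The distribution of $X_\theta$ is the Radon projection of the Wigner function at angle $\theta$. Angles are taken modulo $\pi$, and $N$ denotes an independent standard Gaussian vector.

For an outcome $X$ measured on $A$, let $I(X{:}B)$ be the Holevo information. Define

$$h(X|B)=h(X)-I(X{:}B),\qquad \hat h(X|B)=\inf_Y h(X|Y)\ \ge\ h(X|B).$$

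The infimum runs over measurements $Y$ on $B$ with finitely many outcomes. Continuous outcomes give the same infimum. We use three standard facts.

**(E1)** We have $0\le I(X{:}B)\le S(\rho_A)<\infty$. The entropy $h(X_\theta)$ is bounded above by the energy constraint, and hence below by [3, 4]. So the conditional entropies of $X_\theta$ are bounded uniformly in $\theta$.

**(E2)** Conditioning does not increase entropy. Thus $h(X_\theta+\sqrt tN|B)$ is nondecreasing in $t\ge0$ and is at least $\frac n2\ln2\pi et$.

**(E3)** If joint states of $X$ and $B$ converge in trace norm with bounded second moments of $X$, then $h(X|B)$ is upper semicontinuous. This holds because $h(X)$ is then upper semicontinuous and $I(X{:}B)$ is lower semicontinuous.

By (E3), both conditional entropies are measurable in $\theta$. By (E2) and (E3), both decrease to their noiseless values as $t\downarrow0$.

### 2.2 The separability bound

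For a probability measure $\mu$ on the angles, set

$$c(\mu)=\inf_{\Gamma\succ0,\ \det\Gamma=1}\int\ln(u_\theta^T\Gamma u_\theta)\,d\mu,\qquad \mathbf{SB}_\mu=n\,[\ln\pi e+c(\mu)], \tag{3}$$

where $\Gamma$ is a real $2\times2$ matrix. A pure Gaussian state with covariance $\Gamma/2$ in each mode has $2h(X_\theta)=n\ln(\pi e\,u_\theta^T\Gamma u_\theta)$. So $\mathbf{SB}_\mu$ is the infimum of $2\int h(X_\theta)\,d\mu$ over these states. We assume $c(\mu)>-\infty$, which forces every atom of $\mu$ to have mass at most $1/2$.

Two equally weighted angles give $c=\ln|\sin(\theta_1-\theta_2)|$. We call $\mu$ *balanced* if $\int u_\theta u_\theta^T\,d\mu=I/2$. In that case $c(\mu)=0$, because $\ln(u^T\Gamma u)\ge u^T(\ln\Gamma)u$ and $\operatorname{tr}\ln\Gamma=0$. The position-momentum pair, any $m\ge2$ equally spaced angles, and the uniform Radon average are all balanced.

The violation with quantum memory and the measured violation are

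$$V_\mu(\rho)=\mathbf{SB}_\mu-2\!\int h(X_\theta|B)\,d\mu,\qquad \hat V_\mu(\rho)=\mathbf{SB}_\mu-2\!\int\hat h(X_\theta|B)\,d\mu\ \le\ V_\mu(\rho).$$

### 2.3 Entanglement

A state is *one-copy distillable* if local projections onto two-dimensional subspaces leave an entangled two-qubit state with positive probability. Every entangled two-qubit state can be distilled to Bell pairs [23]. PPT states are not one-copy distillable.

The entanglement of formation $E_F(\rho)$ is the infimum of $\sum_ip_iS(\operatorname{tr}_B\psi_i)$ over countable pure-state decompositions $\rho=\sum_ip_i\psi_i$.

The two-mode squeezed vacuum $\Phi_\nu$, with local quadrature variance $\nu/2$, has entanglement

$$g(\nu)=\int_{(\nu-1)/2}^{(\nu+1)/2}(1+\ln x)\,dx\ \le\ \ln(e\nu/2). \tag{4}$$

For every $\theta$, a suitable homodyne measurement on its second mode leaves $X_\theta$ Gaussian with variance $1/(2\nu)$.

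### 2.4 Fisher information with a quantum memory

Let $B$ be finite-dimensional. For $R\succeq0$ with eigenvalues $\lambda_i$ and Hermitian $H$, define in an eigenbasis of $R$

$$Q(R,H)=\sum_{i,j}\frac{|H_{ij}|^2}{L(\lambda_i,\lambda_j)},\qquad L(a,b)=\frac{a-b}{\ln a-\ln b}.$$

Here $L$ is extended by continuity and $0/0=0$. This is the Bogoliubov–Kubo–Mori form. It is jointly convex, homogeneous of degree one, lower semicontinuous, and nonincreasing under quantum channels [24]. In particular,

$$Q\Big(\int R,\int H\Big)\le\int Q(R,H). \tag{5}$$

An outcome in $\mathbb R^m$ and the memory $B$ are described by a density $R(y)\succeq0$ with $\int R=\rho_B$. Its conditional entropy is $-\int\operatorname{tr}R\ln R-S(\rho_B)$.

**Lemma 1** (de Bruijn identity). *Let $X$ have an operator density $R_0$ and finite second moments, and let $R_t$ be the density of $X+\sqrt tN$. For $t>0$,*

$$\frac d{dt}h(X+\sqrt tN|B)=\frac12\sum_{i=1}^m\int Q(R_t,\partial_iR_t)\,dy,$$

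*and this derivative is locally bounded.*

**Proof.** Restrict $B$ to the support of $\rho_B$, and let $t$ range over a compact subinterval of $(0,t_1)$. The integral of $R_0$ over a large ball is positive definite. Hence $R_t(y)$ lies between $c\,e^{-C|y|^2}I$ and $CI$, and $\|\ln R_t(y)\|\le C'(1+|y|^2)$.

The norms of $R_t$ and of its first two spatial derivatives are bounded by a constant times $\operatorname{tr}R_{t_1}$, which has finite second moments. We may therefore differentiate under the integral. Since $\partial_tR_t=\frac12\Delta R_t$, the derivative is $-\frac12\int\operatorname{tr}(\Delta R_t\ln R_t)$, which is locally bounded.

Now integrate by parts against cutoffs increasing to $1$. The terms with derivatives of the cutoff vanish in the limit by the same bounds, and $\operatorname{tr}(\partial_iR_t\,\partial_i\ln R_t)=Q(R_t,\partial_iR_t)$. ∎

For a $2\times2$ matrix $\Sigma\succ0$ with $\det\Sigma\ge1/4$, let $Z_\Sigma\in\mathbb R^{2n}$ be the phase-space measurement with noise covariance $\Sigma$ in each mode. Its density is determined by

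$$\int e^{i\xi\cdot z}R_\Sigma(z)\,dz=\operatorname{tr}_A[\rho\,e^{i\xi\cdot r}]\;e^{-\frac12\sum_k\xi_k^T\Sigma\xi_k}. \tag{6}$$

The case $\Sigma=I/2$ is heterodyne detection. For $w\in\mathbb R^2$, with $\nabla_k=(\partial_{q_k},\partial_{p_k})$, put

$$J_\Sigma(w)=\sum_{k=1}^n\int Q(R_\Sigma,\,w\cdot\nabla_kR_\Sigma)\,dz .$$

## 3 Entropic Separability Bound with Radon Transform

### 3.1 Every Violation Is Distillable

**Theorem 1** (Distillability). *If $\rho$ is not one-copy distillable, then for every $\mu$*

$$2\int h(X_\theta|B)\,d\mu\ \ge\ \mathbf{SB}_\mu, \tag{7}$$

*and the constant is optimal.*

*More precisely, suppose $V_\mu(\rho)>0$. Then there are a Gaussian unitary $U$ and a mode $k$ such that projecting $A$ onto $\operatorname{span}\{U|0\rangle,\,Ua_k^\dagger|0\rangle\}$, and $B$ onto a suitable two-dimensional subspace, leaves an entangled two-qubit state.*

Gaussian unitaries include displacements. For $e_0=U|0\rangle$ and $e_1=Ua_k^\dagger|0\rangle$, consider the operators on $B$

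$$R=\langle e_0|\rho|e_0\rangle,\qquad C=\langle e_0|\rho|e_1\rangle,\qquad W=\langle e_1|\rho|e_1\rangle .$$

We say that $\rho$ has **property (P)** if, for all $U$ and $k$, both of the matrices

$$\begin{pmatrix}R&C\\C^\dagger&W\end{pmatrix},\qquad\begin{pmatrix}R&C^\dagger\\C&W\end{pmatrix} \tag{8}$$

are positive semidefinite. The first always is, and the second is its partial transpose. Property (P) is preserved by Gaussian unitaries on $A$ and by channels on $B$. It holds whenever $B$ is classical.

If (P) fails, the second matrix has negative expectation in some vector $(\xi_0,\xi_1)$. Projecting $B$ onto a two-dimensional space containing $\xi_0,\xi_1$ then gives an entangled two-qubit state, as in [25]. It therefore suffices to derive (7) from (P).

**Lemma 2** (Husimi bound). *Let $B$ be finite-dimensional and let $\rho$ have property (P). Let $u=u_\theta$, $v=v_\theta$, $\tau\tau'=1/4$ and $\Sigma=\tau'uu^T+\tau vv^T$. Then*

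$$\tau'J_\Sigma(u)+\tau J_\Sigma(v)\le n. \tag{9}$$

**Proof.** In the canonical variables $\sqrt{2\tau}\,u\cdot r_k$ and $v\cdot r_k/\sqrt{2\tau}$, the measurement is heterodyne detection. The claim becomes

$$\sum_k\int\big[Q(R,\partial_{q_k}R)+Q(R,\partial_{p_k}R)\big]\frac{dz}{(2\pi)^n}\le2n, \tag{10}$$

where $R=\langle\alpha|\rho|\alpha\rangle$ and $\alpha=(q+ip)/\sqrt2$.

Fix $k$ and take the displacement $U=D(\alpha)$ in (8), so that $e_1=(a_k^\dagger-\bar\alpha_k)|\alpha\rangle$. Differentiating the coherent states gives $\partial_{\alpha_k}R=C$. Hence

$$\partial_{q_k}R=\frac{C+C^\dagger}{\sqrt2},\qquad\partial_{p_k}R=\frac{i(C-C^\dagger)}{\sqrt2}.$$

Positivity of the two matrices in (8) shows that the ranges of $C$ and $C^\dagger$ lie in the support of $R$. With the inverse taken on that support, their Schur complements give

$$C^\dagger R^{-1}C\preceq W,\qquad CR^{-1}C^\dagger\preceq W .$$

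The logarithmic mean is at least the harmonic mean, so

$$\begin{aligned}Q(R,\partial_{q_k}R)+Q(R,\partial_{p_k}R)&=2\sum_{i,j}\frac{|C_{ij}|^2}{L(\lambda_i,\lambda_j)}\le\sum_{i,j}|C_{ij}|^2\Big(\frac1{\lambda_i}+\frac1{\lambda_j}\Big)\\&=\operatorname{tr}C^\dagger R^{-1}C+\operatorname{tr}CR^{-1}C^\dagger\le2\operatorname{tr}W .\end{aligned}$$

The displacements of any unit vector resolve the identity, so $\int\operatorname{tr}W\,dz/(2\pi)^n=1$. Summing over $k$ proves (10). ∎

This computation also shows that the first derivatives of $R_\Sigma$ are integrable, since $\|C\|_1^2\le\operatorname{tr}R\,\operatorname{tr}W$.

For $T>1/2$ define the quadratic form

$$K(w)=\int_{1/2}^TJ_{\tau I}(w)\,d\tau .$$

It is finite. Indeed, Lemma 1 and (E2) give $\frac12\operatorname{tr}K\le h(Z_{TI}|B)-h(Z_{I/2}|B)$, and $h(Z_{I/2}|B)>-\infty$ because the heterodyne density is bounded.

**Lemma 3** (One angle). *Let $B$ be finite-dimensional and let $\rho$ have property (P). With $\varepsilon=1/(4T)$, every angle satisfies*

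$$2h(X_\theta+\sqrt\varepsilon N|B)\ \ge\ n\ln\pi e-K(u_\theta)+K(v_\theta). \tag{11}$$

**Proof.** Let $j(t)=2\frac d{dt}h(X_\theta+\sqrt tN|B)$ be the Fisher information of Lemma 1. For $\tau>1/2$, take $\tau'$ and $\Sigma$ as in Lemma 2.

By (6), the $u$-components of $Z_{\tau I}$ are distributed, jointly with $B$, as $X_\theta+\sqrt\tau N$. Those of $Z_\Sigma$ are distributed as $X_\theta+\sqrt{\tau'}N$. Integrating out the $v$-components and using (5) gives

$$j(\tau)\le J_{\tau I}(u),\qquad j(\tau')\le J_\Sigma(u).$$

Since $\tau I\succeq\Sigma$, the density $R_{\tau I}$ is an average of translates of $R_\Sigma$. So (5) also gives $J_{\tau I}(v)\le J_\Sigma(v)$. Combined with (9), this yields

$$\tau'j(\tau')\le n-\tau J_{\tau I}(v).$$

On $[\varepsilon,1/2]$ substitute $t=\tau'=1/(4\tau)$. Then

$$\int_\varepsilon^Tj(t)\,dt=\int_{1/2}^T\big[\tau'j(\tau')+\tau j(\tau)\big]\frac{d\tau}\tau\le n\ln2T+K(u)-K(v).$$

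Finally, $2h(X_\theta+\sqrt TN|B)\ge n\ln2\pi eT$ by (E2). Subtracting the integral gives (11). ∎

The next lemma is the usual reduction to isotropic position, as in [26].

**Lemma 4** (Balancing). *Let $F$ stand for $h$ or $\hat h$, and let $E\in\mathbb R$. Suppose that*

$$2\int F(X_\theta|B)\,d\mu\ge\mathbf{SB}_\mu-E$$

*holds for all balanced $\mu$ and all states obtained from $\rho$ by a Gaussian unitary on $A$. Then it holds for $\rho$ and every $\mu$.*

**Proof.** First suppose that all atoms of $\mu$ have mass below $1/2$. By compactness there are $\eta>0$ and $\kappa<1/2$ with $\mu\{|u_\theta\cdot e|<\eta\}\le\kappa$ for every unit vector $e$. If $\Gamma$ has eigenvalues $e^{\pm t}$ with $t$ large, the integral in (3) is at least $(1-\kappa)(t+2\ln\eta)-\kappa t$. This tends to infinity, so a minimizer $\Gamma$ exists.

Define $\theta'$ by $u_{\theta'}=\pm\Gamma^{1/2}u_\theta/|\Gamma^{1/2}u_\theta|$. Stationarity along $\Gamma^{1/2}e^{tH}\Gamma^{1/2}$, for all traceless symmetric $H$, says that the law of $\theta'$ is balanced. The variables $r_k'=\Gamma^{-1/2}r_k$ are canonical, and $X_\theta=\pm|\Gamma^{1/2}u_\theta|\,X'_{\theta'}$. Therefore

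$$2F(X_\theta|B)=2F(X'_{\theta'}|B)+n\ln(u_\theta^T\Gamma u_\theta).$$

Integrating proves the claim.

If $\mu$ has an atom of mass $1/2$, mix it with weight $\delta$ of the uniform measure. The mixture has $c\ge(1-\delta)c(\mu)$, by concavity of $c$. Apply the first case and let $\delta\downarrow0$, using (E1). ∎

**Proof of Theorem 1.** Let $\rho$ have property (P). By Lemma 4 we may take $\mu$ balanced.

Suppose first that $B$ is finite-dimensional. Then

$$\int K(u_\theta)\,d\mu=\int K(v_\theta)\,d\mu=\tfrac12\operatorname{tr}K .$$

The last two terms of (11) thus cancel on integration. Letting $\varepsilon\downarrow0$ gives (7) by monotone convergence.

For general $B$, let $\Pi_m$ project onto the first $m$ vectors of a basis $b_1,b_2,\dots$. Apply to $B$ the channel

$$\sigma\mapsto\Pi_m\sigma\Pi_m+\operatorname{tr}[(I-\Pi_m)\sigma]\,|b_1\rangle\langle b_1| .$$

The resulting states $\rho_m$ have property (P) and the same marginal on $A$, and they converge to $\rho$ in trace norm. By (E1), (E3) and the reverse Fatou lemma, (7) passes to the limit.

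The Gaussian product states described after (3) show that the constant is optimal. ∎

**Remark.** Distillation with communication from $A$ to $B$ alone cannot yield Theorem 1. Send the $B$ mode of $\Phi_\nu$, $\nu>1$, through 50% loss. The state then has a symmetric extension on $B$, so such protocols distill nothing.

Write $g(\nu)=\ln(e\nu/2)-\ell(\nu)$. The function $\ell$ is strictly decreasing, since $g'(\nu)=\operatorname{artanh}(1/\nu)>1/\nu$. Mode $B$ has entropy $g(\nu_1)$ before $X_\theta$ is measured and $g(\nu_2)$ afterwards, where $\nu_1=(\nu+1)/2$ and $\nu_2=\nu_1/\sqrt\nu$. Hence

$$h(X_\theta|B)=\tfrac12\ln\pi e+\ell(\nu_1)-\ell(\nu_2)<\tfrac12\ln\pi e,$$

so $V_\mu>0$ for every balanced $\mu$.

### 3.2 Entanglement Required for a Given Violation

**Theorem 2** (Entanglement of formation). *For every $\rho$ and $\mu$,*

$$\hat V_\mu(\rho)\ \le\ \lim_{m\to\infty}\frac1mE_F(\rho^{\otimes m})\ \le\ E_F(\rho). \tag{12}$$

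*For every $n$, every $\mu$ and every $b>0$,*

$$\inf\{E_F(\rho):\hat V_\mu(\rho)\ge b\}=b. \tag{13}$$

**Proof.** *Step 1: $\hat V_\mu(\rho)\le S(\rho_A)$.* By Lemma 4, take $\mu$ balanced. Assume first that $B$ is finite-dimensional.

Let $Y$ be a finite measurement on $B$. The state of $AY$ has property (P), so Lemma 3 applies to it. Write $K^B$, $K^Y$ and $K^0$ for the form $K$ with memory $B$, with memory $Y$ and with no memory. Monotonicity of $Q$ gives $K^0\le K^Y\le K^B$. Thus

$$2h(X_\theta+\sqrt\varepsilon N|Y)\ge n\ln\pi e-K^B(u_\theta)+K^0(v_\theta).$$

The right side does not depend on $Y$. Take the infimum over $Y$ separately at each angle and integrate:

$$2\int\hat h(X_\theta+\sqrt\varepsilon N|B)\,d\mu\ge n\ln\pi e-\tfrac12(\operatorname{tr}K^B-\operatorname{tr}K^0).$$

Lemma 1, applied with and without the memory, and (E1) give

$$\tfrac12(\operatorname{tr}K^B-\operatorname{tr}K^0)=\lim_{\tau\downarrow1/2}I(Z_{\tau I}{:}B)-I(Z_{TI}{:}B)\le S(\rho_A).$$

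Now let $\varepsilon\downarrow0$.

For general $B$, use the states $\rho_m$ above. Applying (E3) to each fixed $Y$ gives $\limsup_m\hat h(X_\theta|B)_{\rho_m}\le\hat h(X_\theta|B)_\rho$, and the reverse Fatou lemma completes the step.

*Step 2: mixtures and copies.* Let $\rho=\sum_ip_i\psi_i$ with $p_i>0$. Each $\psi_i$ has finite energy on $A$. Conditioning on $i$ gives, for every $Y$,

$$h(X_\theta|Y)_\rho\ge\sum_ip_i\,\hat h(X_\theta|B)_{\psi_i}.$$

Each entropy on the right is bounded above by an affine function of the energy of $\psi_i$, so the sum commutes with integration over $\theta$. By Step 1,

$$\hat V_\mu(\rho)\le\sum_ip_i\hat V_\mu(\psi_i)\le\sum_ip_iS(\operatorname{tr}_B\psi_i).$$

Hence $\hat V_\mu\le E_F$ for any number of modes. Product measurements give $\hat V_\mu(\rho^{\otimes m})\ge m\hat V_\mu(\rho)$. Together with subadditivity of $E_F$, this proves (12).

*Step 3: optimality.* Let $B$ consist of one mode and an additional orthogonal vector $|\!\perp\rangle$. On the first mode of $A$ take

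$$(1-p)\,|0\rangle\langle0|\otimes|\!\perp\rangle\langle\perp\!|+p\,\Phi_\nu ,$$

and put the other modes in the vacuum. Testing for $|\!\perp\rangle$ and then measuring a quadrature of $B$ gives $2\hat h(X_\theta|B)\le n\ln\pi e-p\ln\nu$ for all $\theta$.

Choose $\Gamma$ within $\delta/n$ of the infimum in (3), and apply the Gaussian unitary $r_k\mapsto\Gamma^{1/2}r_k$. The resulting state has $\hat V_\mu\ge p\ln\nu-\delta$. For large $\nu$, set $p=(b+\delta)/\ln\nu$. Then $\hat V_\mu\ge b$, while (4) gives

$$E_F\le p\,g(\nu)\le b+\delta+p\ln(e/2).$$

Letting $\nu\to\infty$ and $\delta\downarrow0$ proves (13). ∎

For the position-momentum pair, Step 1 also has a short proof. The Holevo bound gives $h(q_A|Y)\ge h(q_A|Y')-S(\rho_A)$, and [3, 4] can then be applied to each outcome of $Y'$. That argument needs the angles to come in conjugate pairs.

### 3.3 Stronger Certification with Three Angles

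The uniform Radon average is an average of conjugate pairs, so it never improves on the best pair. Other sets of angles can. Let $\mu_3$ be uniform on $\{0,\pi/3,2\pi/3\}$, which is balanced.

**Theorem 3** (Three angles). *For $n=1$ there is a state with $\hat V_{\mu_3}>0$ such that, for all distinct angles $\theta_1,\theta_2$,*

$$h(X_{\theta_1}|B)+h(X_{\theta_2}|B)>\ln\big(\pi e\,|\sin(\theta_1-\theta_2)|\big). \tag{14}$$

**Proof.** Let $\varphi=(|0\rangle+s|3\rangle)/\sqrt{1+s^2}$ in the Fock basis, with $s>0$ small. Let $\gamma$ be the vacuum quadrature density, and let $H_3$ be the third Hermite polynomial normalized in $L^2(\gamma)$. In the state $\varphi$, the variable $X_\theta$ has density $\gamma\,|1+z|^2/(1+s^2)$ with $z=se^{-3i\theta}H_3$. Its second moment is $\frac12+3s^2/(1+s^2)$.

Uniformly for $z\in\mathbb C$,

$$|1+z|^2\ln|1+z|^2=2\operatorname{Re}z+|z|^2+2(\operatorname{Re}z)^2+O(|z|^3).$$

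This is Taylor's formula for $|z|\le1/2$, and every term is $O(|z|^3)$ elsewhere. Integrating against $\gamma$ gives, uniformly in $\theta$,

$$f(\theta):=h(X_\theta)_\varphi-\tfrac12\ln\pi e=s^2(2-\cos6\theta)+O(s^3).$$

Define

$$D_3=2\int f\,d\mu_3,\qquad D_2=\inf_{\theta_1\ne\theta_2}\big[f(\theta_1)+f(\theta_2)-\ln|\sin(\theta_1-\theta_2)|\big].$$

Then $D_3=2s^2+O(s^3)$. To estimate $D_2$, write $\theta_2=\theta_1+\pi/2+\delta$ with $|\delta|<\pi/2$. We have $\cos6\theta_1+\cos6\theta_2\le6|\delta|$ and $-\ln\cos\delta\ge\delta^2/2$. Therefore

$$D_2\ge4s^2-18s^4-O(s^3).$$

Fix $s$ so small that $D_2>D_3>0$, and put $D=(D_2+D_3)/2$. Take

$$\rho=(1-p)\,|\varphi\rangle\langle\varphi|\otimes|\!\perp\rangle\langle\perp\!|+p\,\Phi_\nu,\qquad p\ln\nu=D .$$

The measurement used in Step 3 above gives $\hat V_{\mu_3}(\rho)\ge D-(1-p)D_3>0$.

For $\Phi_\nu$, inequality (4) gives

$$h(X_\theta|B)=\tfrac12\ln(\pi e\nu)-g(\nu)\ge\tfrac12\ln(\pi e/\nu)-\ln(e/2).$$

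The two components of $\rho$ are orthogonal on $B$, so their conditional entropies average. The left side of (14) therefore exceeds the right side by at least

$$(1-p)D_2-D-2p\ln(e/2).$$

This is positive for small $p$. ∎

## 4 Post-Processing of Pixelated Data

Suppose that angle $\theta_j$ is used with weight $w_j$, and let $\mu=\sum_jw_j\delta_{\theta_j}$. At this angle, the detector on $A$ records the index $P_j$ of the pixel containing $X_{\theta_j}$. The pixels have volume $\Delta_j^n$ and cover the support of the distribution. The detector on $B$ is arbitrary and has outcome $Y_j$.

**Lemma 5** (Pixelated data). *Let*

$$\mathcal V=\mathbf{SB}_\mu-2\sum_jw_j\big[H(P_j)-I(P_j{:}Y_j)+n\ln\Delta_j\big].$$

*Then $E_F(\rho)\ge\mathcal V$. If $\mathcal V>0$, then $\rho$ is one-copy distillable.*

**Proof.** Given $P_j$, the outcome $X_{\theta_j}$ lies in a set of volume $\Delta_j^n$. Hence $h(X_{\theta_j}|Y_j)\le H(P_j|Y_j)+n\ln\Delta_j$, and so $\mathcal V\le\hat V_\mu\le V_\mu$. Apply Theorems 1 and 2. ∎

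This gives an operational meaning to the angle-averaged mutual information considered in [1]. For position and momentum in two dimensions, $\mathcal V$ exceeds the bound of [8, 9] by $2\log_2(e/2)\approx0.885$ ebits, using the same data and assumptions.

As an example, consider the double-Gaussian biphoton. Up to local rescaling it is $\Phi_\nu^{\otimes2}$, where $\nu$ is the ratio of the single-photon width to the conditional width. The parameters of [1] give $\nu=1500/40=37.5$. In the limit of fine pixels we obtain:

| Quantity | Formula | Ebits |
|---|---|---|
| Bound of [8] | $2\log_2(2\nu/e)$ | 9.57 |
| Theorem 2 | $2\log_2\nu$ | 10.46 |
| Exact entanglement | $2g(\nu)/\ln2$ | 11.34 |

Theorem 2 halves the shortfall at large $\nu$, and it is positive for every $\nu>1$. By (13), no larger bound can follow from the violation alone. By (E1), the last row also bounds the mutual information of any local measurements on this state. The value of about 13 bits reported in [1] therefore cannot be a mutual information per photon.

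## 5 Conclusions

For every choice of Radon angles, the sharp entropic separability bound is also a distillability bound. Its measured violation is exactly the least entanglement of formation needed to produce it. Both statements replace the threshold $n\ln2\pi$ by the optimal threshold $n\ln\pi e$ in the position-momentum case. Three angles can certify distillable entanglement that no two angles detect.

Theorem 1 identifies the form of a distilling filter, but it gives no rate. A lower bound on the distillation rate in terms of the violation alone, for violations below $n\ln(e/2)$, remains open.

## A Appendix

### A.1 Notations

| Notation | Description |
|---|---|
| $X_\theta$ | Quadratures of $A$ at Radon angle $\theta$ |
| $h(X\vert B)$, $\hat h(X\vert B)$ | Entropy given the quantum memory, and given the best measurement on it |
| $\mu$, $\mathbf{SB}_\mu$ | Distribution of angles and its separability bound |
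| $V_\mu$, $\hat V_\mu$ | Violation with quantum memory, and measured violation |
| $Z_\Sigma$, $R_\Sigma$ | Phase-space measurement with noise $\Sigma$, and its operator density |
| $Q$, $J_\Sigma$, $K$ | Bogoliubov–Kubo–Mori form, Fisher information, and its integral over the noise level |
| $\Phi_\nu$, $g(\nu)$ | Two-mode squeezed vacuum and its entanglement |
| $E_F$ | Entanglement of formation |

### A.2 Abbreviations

**PPT** Positive Partial Transpose

**SB** Separability Bound
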